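\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\del}{\backslash}
\newcommand{\mcF}{\mathcal{F}}

\title[Ingleton's Conjecture on Base-Orderability]
{Ingleton's Conjecture on Excluded Minors \\ for Base-Orderability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In 1976, Ingleton conjectured that every critical graph (in essence,
  an orientation of a complete bipartite graph with no sources or
  sinks) gives rise to an excluded minor for base-orderability.  Bonin
  and Savitsky proved this for a family of matroids with six cyclic
  flats.  We prove it for all critical graphs.  We also show that the
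  resulting matroid is an excluded minor for strong base-orderability
  precisely when the orientation is strongly connected, and that every
  excluded minor for base-orderability lies below one of these
  matroids in the weak order.
\end{abstract}

\maketitle

\section{Introduction}

The exchanges between two bases of a matroid can be coordinated to
varying degrees.  A \emph{pairing} for sets $I_1$ and $I_2$ of equal
size is a partition of their symmetric difference into pairs, each
having one element from $I_1$ and one from $I_2$.  A \emph{hybrid} of
the pairing consists of $I_1\cap I_2$ and one element from each pair.
For bases $I_1$ and $I_2$, elements $e\in I_1-I_2$ and $f\in I_2-I_1$
are \emph{exchangeable} if $I_1-e+f$ and $I_2-f+e$ are both bases.  A
matroid is \emph{base-orderable} if any two bases have a pairing into
exchangeable pairs; it is \emph{strongly base-orderable} if any two
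bases have a pairing whose hybrids are all bases.  These notions go
back to Brualdi~\cite{bru} and Brualdi and Scrimger~\cite{bs}.  Both
classes are closed under minors and duals.

Ingleton~\cite{nonbo} approached the excluded minors through digraphs.
The \emph{exchange digraph} of disjoint bases $A$ and $B$ has, for
$a\in A$ and $b\in B$, the arc $a\to b$ if $B-b+a$ is not a basis and
the arc $b\to a$ if $A-a+b$ is not a basis.  Given disjoint $r$-element
sets $A$ and $B$, a \emph{critical graph} $\Delta$ on $A\cup B$ is
obtained by choosing $X\subseteq A$ and $Y\subseteq B$ with
$|X|+|Y|=r+1$ and orienting the complete bipartite graph between $X$
and $Y$ so that no vertex of $X\cup Y$ is a source or a sink; the other
vertices are isolated.  The graph has an \emph{obstruction} if this
orientation is not strongly connected.  The next result comes
from~\cite{nonbo}; Bonin and Savitsky~\cite[Lemmas 2.3 and 3.4,
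Proposition 3.7]{bsav} give full proofs.

\begin{thm}\label{thm:ing}
  The ground set of any excluded minor for base-orderability is the
  union of two disjoint bases whose exchange digraph contains a
  critical graph.
\end{thm}

Does every critical graph occur?  Ingleton conjectured that each
critical graph $\Delta$ is the exchange digraph of an excluded minor
$M(\Delta)$.  When there is no obstruction, the bases of his matroid
are the common bases of two fundamental transversal matroids; the
directed $4$-cycle gives $M(K_4)$.  He did not publish a definition for
the other graphs.  Bonin and Savitsky~\cite[Section 5]{bsav} identified
the role of obstructions, proposed a candidate for the missing case,
and gave computational evidence.  Extending a result stated by
Ingleton, they also proved the conjecture for an infinite family in
which each matroid has six cyclic flats.  We know of no later progress.
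We define $M(\Delta)$ in Section~\ref{sec:pres} and prove the
conjecture in the following form.

\begin{thm}\label{thm:main}
  For each critical graph $\Delta$ on $A\cup B$, the sets $A$ and $B$
  are bases of $M(\Delta)$ and their exchange digraph is $\Delta$.
  Furthermore,
  \begin{enumerate}
  \item $M(\Delta)$ is an excluded minor for base-orderability;
  \item $M(\Delta)$ is an excluded minor for strong base-orderability
    if and only if $\Delta$ has no obstruction;
  \item if $M'$ is an excluded minor for base-orderability on $A\cup B$
    in which $A$ and $B$ are bases whose exchange digraph contains
    $\Delta$, then every basis of $M'$ is a basis of $M(\Delta)$.
  \end{enumerate}
\end{thm}

Thus $M(\Delta)$ is the unique freest excluded minor with exchange
digraph $\Delta$.  Ingleton also asserted that all excluded minors are
``good specializations'' of the matroids $M(\Delta)$.
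Theorem~\ref{thm:ing} and part (3) give this with specialization read in
the weak order; we do not determine which matroids below $M(\Delta)$
are excluded minors.

Our starting point is the method of Bonin, Kung, and de
Mier~\cite{bkm}, who build on work of Mason~\cite{mason} and
Ingleton~\cite{ing}: inclusion-exclusion over the cyclic flats dictates
the sets in a presentation, and Hall's theorem confirms that these sets
present the matroid.  For the dual of $M(\Delta)$, the method yields
one set too many.  In Section~\ref{sec:pres} we show that discarding
any one of the sets gives a transversal matroid that controls the
exchanges in many minors.  The remaining minors are treated in
Section~\ref{sec:pair}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:excl}.  In the last section we count the excluded
minors obtained, and we show that they need not be excluded minors for
gammoids, even without obstructions.

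All matroids are finite.  Undefined terms are as in~\cite{ox}.  We
write $\rk$ for the rank function, and $I-e+f$ for
$(I-\{e\})\cup\{f\}$.

\section{Background}\label{sec:back}

A \emph{gammoid} is a minor of a transversal matroid, and a matroid is
\emph{cotransversal} if its dual is transversal.  We use the following
standard facts; see~\cite{bs,ing,ip} and~\cite[Section 1]{bsav}.

\begin{lemma}\label{lem:gam}
  The class of gammoids is closed under minors, duals, truncations, and
  matroid unions.  Every gammoid is strongly base-orderable and is a
  restriction of a cotransversal matroid.
\end{lemma}

A flat is \emph{cyclic} if it is a union of circuits.  On cyclic flats,
Mason's function $\alpha$ is determined by the equations
$\sum_{F'\subseteq F}\alpha(F')=|F|-\rk(F)$, where $F$ and $F'$ are
cyclic flats.  The next result is the dual of the Mason--Ingleton
theorem; see~\cite[Theorem 3.2, Corollary 3.3, and Section 5]{bkm}.

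\begin{thm}\label{thm:mi}
  A matroid $M$ is cotransversal if and only if every nonempty set
  $\mcF$ of cyclic flats satisfies
  \begin{equation}\label{eq:mi}
    \rk(\cup\mcF)\leq\sum_{\emptyset\ne\mcF'\subseteq\mcF}
    (-1)^{|\mcF'|+1}\rk(\cap\mcF').
  \end{equation}
  In that case, taking $\alpha(F)$ copies of each cyclic flat $F$ gives
  a presentation of $M^*$.
\end{thm}

Fix a critical graph $\Delta$, with $A$, $B$, $X$, $Y$, and $r$ as
above.  Set $s=|X|$ and $t=|Y|$, so $r=s+t-1$ and $s,t\geq2$.  Let
\begin{gather*}
  E=A\cup B,\qquad V=X\cup Y,\qquad A_0=A-X,\qquad B_0=B-Y,\\
  E_X=B_0\cup X,\qquad E_Y=A_0\cup Y.
\end{gather*}
Thus $|A_0|=t-1$ and $|B_0|=s-1$.  From now on, \emph{vertex} means
element of $V$, and $X$ and $Y$ are the two \emph{sides}.  Arcs from $X$
to $Y$ are \emph{forward}; the others are \emph{backward}.  For sets $S$
and $S'$ on opposite sides, $S\to S'$ means that all arcs between them
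go from $S$ to $S'$.  Let $N^-(S)$ be the set of in-neighbors of
vertices in $S$.  We call $S\subseteq V$ \emph{initial} if
$N^-(S)\subseteq S$.

\begin{lemma}\label{lem:PR}
  There is a least nonempty initial set $P$ and a greatest initial set
  other than $V$, say $V-R$.  Every vertex can be reached from each
  vertex of $P$.  Each vertex of $P$ has an in-neighbor and an
  out-neighbor in $P$, so $P$ has at least two vertices on each side;
  the same holds for $R$.  If $\Delta$ has no obstruction, then
  $P=R=V$; otherwise $P\cap R=\emptyset$.
\end{lemma}

\begin{proof}
  There are no sources, so nonempty initial sets meet both sides.  Any
  two of them therefore intersect, and so $P$ exists.  The vertices
  from which a given vertex can be reached form a nonempty initial set,
  which contains $P$.  Since no arc goes into $P$ from outside, $P$
  induces a strongly connected graph.  Reversing all arcs gives the
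  assertions about $R$.  No arc leaves $R$, so if $P$ meets $R$, then
  $R=V$, and the orientation is strongly connected.
\end{proof}

\section{The Matroids $M(\Delta)$ and Their Presentations}
\label{sec:pres}

Set $Q=E-R$.  The \emph{bounding sets} $Z$ and their \emph{bounds}
$\rho(Z)$ are as follows, where $K\subseteq X$ and $L\subseteq Y$:
\begin{enumerate}
\item[(a)] $A_0\cup K\cup L$ with $N^-(L)\subseteq K$, with bound
  $t-1+|K|$;
\item[(b)] $B_0\cup K\cup L$ with $N^-(K)\subseteq L$, with bound
  $s-1+|L|$;
\item[(c)] $\emptyset$ and $E$, with bounds $0$ and $r$;
\item[(d)] if $\Delta$ has an obstruction, $P$ and $Q$, with bounds
  $|P|-1$ and $r-1$.
\end{enumerate}
A set of type (a) is \emph{reduced} if $L\ne\emptyset$, $K=N^-(L)$, and
$L$ contains every $y\in Y$ with $N^-(y)\subseteq K$.  Reduced sets of
type (b) are defined in the same way.  The inequalities $|I\cap
Z|\leq\rho(Z)$ for the reduced sets imply those for all sets of types
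(a) and (b).

The bounds in (a) and (c) define a fundamental transversal matroid
$M_A$ with fundamental basis $A$, and those in (b) and (c) define its
counterpart $M_B$~\cite[Proposition 5.2]{bsav}.  So, without
obstructions, the next result gives Ingleton's matroid.  The device of
adjoining the sets in (d) is due to Bonin and
Savitsky~\cite[Section 5.3]{bsav}.  We include a proof to keep the
account self-contained.

\begin{prop}\label{prop:matroid}
  The sets $I\subseteq E$ with $|I\cap Z|\leq\rho(Z)$ for every bounding
  set $Z$ are the independent sets of a matroid, which we denote by
  $M(\Delta)$.
\end{prop}

\begin{proof}
  Let $f(S)=\min_Z\bigl(\rho(Z)+|S-Z|\bigr)$.  This function is
  monotone and $0\leq f(S)\leq|S|$.  The sets in the statement are
  those with $f(I)=|I|$, so we need only show that $f$ is submodular.
  Since
  \[
    |(S\cap S')-(Z\cap Z')|+|(S\cup S')-(Z\cup Z')|\leq|S-Z|+|S'-Z'|,
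  \]
  it is enough to prove, for all bounding sets $Z$ and $Z'$, that
  \begin{equation}\label{eq:sub}
    f(Z\cap Z')+f(Z\cup Z')\leq\rho(Z)+\rho(Z').
  \end{equation}
  This is clear if the sets are comparable, or both of type (a), or
  both of type (b).  By symmetry, we may assume that $Z=A_0\cup K\cup
  L$ has type (a) and that $Z'$ has type (b) or (d).

  Let $Z'=B_0\cup K'\cup L'$.  The right side of (\ref{eq:sub}) is
  $r-1+|K|+|L'|$, so we are done if $|Z\cap Z'|<|K|+|L'|$.  Otherwise
  $K\subseteq K'$ and $L'\subseteq L$, and $Z\cap Z'=K\cup L'$ is
  initial.  If this set is nonempty, then it contains $P$, so
  $f(Z\cap Z')\leq|K|+|L'|-1$.  (If $P=V$, use $f(V)\leq r$.)  If it is
  empty, then so are $L$ and $K'$, and $|Z\cup Z'|=r-1$.  Either way,
  (\ref{eq:sub}) holds.

  Let $Z'=P\not\subseteq Z$.  Then $P\cap Y\not\subseteq L$, since
  $N^-(P\cap Y)=P\cap X$.  So $Z\cup P$, which has type (a), has bound
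  at most $\rho(Z)+|P-Z|-1$, and (\ref{eq:sub}) follows.

  Finally, let $Z'=Q\not\supseteq Z$.  Then $K$ meets $R$ by
  Lemma~\ref{lem:PR}.  So $Z\cap Q$, which has type (a), has bound at
  most $\rho(Z)-1$, while $f(Z\cup Q)\leq\rho(Q)+1$.
\end{proof}

We write $M$ for $M(\Delta)$.  An $r$-element set $I\subseteq E$ is
\emph{admissible} if it obeys the bounds in (a) and (b).  It is
independent in $M$ if and only if
\begin{equation}\label{eq:basis}
  I\text{ is admissible},\qquad P\not\subseteq I,\qquad\text{and}\qquad
  I\cap R\ne\emptyset.
\end{equation}
The last two conditions hold automatically if $\Delta$ has no
obstruction.

We give two tests for admissibility.  For $y\in Y$ and $x\in X$, set
\[
  Z_y=A_0\cup\{y\}\cup N^-(y)\qquad\text{and}\qquad
  Z_x=B_0\cup\{x\}\cup N^-(x),
\]
and let $Z_S=\bigcup_{v\in S}Z_v$.  Each $Z_v$ is dependent.  The
\emph{level} of an $r$-element set $I$ is
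\[
  \lambda(I)=|I\cap E_Y|-(t-1).
\]
Note that $|I\cap E_X|-(s-1)=1-\lambda(I)$, so interchanging $(A,X)$
and $(B,Y)$ replaces $\lambda$ by $1-\lambda$.  An arc \emph{enters}
$I$ if its head is in $I$ and its tail is not.

\begin{lemma}\label{lem:level}
  For an $r$-element set $I\subseteq E$, the following are equivalent:
  \begin{enumerate}
  \item $I$ is admissible;
  \item $|Z_S-I|\geq|S|$ whenever $S\subseteq X$ or $S\subseteq Y$;
  \item at least $\lambda(I)$ disjoint forward arcs enter $I$, and at
    least $1-\lambda(I)$ disjoint backward arcs enter $I$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a set $Z$ of type (a) we have $|Z|-\rho(Z)=|L|$, and $Z_L$ is the
  smallest such set for a given nonempty $L$.  With the same remark for
  type (b), this shows that (1) and (2) are equivalent.  The bound for
  $A_0\cup K\cup L$ can also be written as
  \[
    \lambda(I)\leq|K-I|+|(Y-L)\cap I|.
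  \]
  The set $(K-I)\cup((Y-L)\cap I)$ meets every forward arc that enters
  $I$.  Each minimal set $W$ that meets all such arcs has this form:
  take $K=X\cap(I\cup W)$ and $L=(Y\cap I)-W$.  By K\"onig's theorem,
  the bounds in (a) are equivalent to the first condition in (3).  Type
  (b) is symmetric.
\end{proof}

\begin{cor}\label{cor:basic}
  The sets $A$ and $B$ are bases of $M$, their exchange digraph is
  $\Delta$, and $M$ is not base-orderable.  Also,
  $M^*=M(\overline\Delta)$, where $\overline\Delta$ is obtained by
  reversing all arcs of $\Delta$.
\end{cor}

\begin{proof}
  Let $a\in A$ and $b\in B$.  By Lemma~\ref{lem:PR}, both $A$ and
  $A-a+b$ satisfy the last two conditions in (\ref{eq:basis}).  A
  directed cycle of $\Delta$ contains two disjoint backward arcs.  Both
  enter $A$, which has level $0$, so $A$ is a basis.  If neither $a$
  nor $b$ is a vertex, then $A-a+b$ has level $-1$ and both arcs enter
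  it.  If just one is a vertex, then the level is $0$ and at least one
  of the arcs enters.  If both are vertices, then the level is $1$, and
  a forward arc enters if and only if $a\to b$.  With the symmetric
  statements for $B$, this gives the exchange digraph.  The $s$
  elements of $X$ are exchangeable only with the $s-1$ elements of
  $B_0$, so $M$ is not base-orderable.

  For the last assertion, note that $\lambda(E-I)=1-\lambda(I)$, that an
  arc enters $I$ exactly when its reverse enters $E-I$, and that
  reversal interchanges $P$ and $R$.
\end{proof}

To see where the next lemma comes from, suppose for the moment that
$\Delta$ has no obstruction.  The cyclic flats of $M$ are then those of
$M_A$ and $M_B$~\cite[Section 5.2]{bsav}.  In the fundamental
transversal matroid $M_A$, the value $\alpha(F)$ counts the elements of
$B$ whose fundamental circuits span $F$, and likewise for $M_B$.  So in
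$M$ each vertex $v$ contributes one unit to $\alpha(\cl(Z_v))$, and
$\alpha(E)=r-(s+t)=-1$.  The recipe in Theorem~\ref{thm:mi} thus offers
$r+1$ sets for a matroid of rank $r$.  We discard one of them.  For any
critical graph and any vertex $u$, let $T_u$ be the transversal matroid
on $E$ with presentation $(Z_v:v\in V-u)$.

\begin{lemma}\label{lem:pres}
  Let $u\in V$.
  \begin{enumerate}
  \item If $I$ is a basis of $M$, then $E-I$ is a basis of $T_u$.
  \item If $J$ is a basis of $T_u$ and $u\in J$, then $E-J$ is
    admissible.
  \item If $J$ is a basis of $T_u$ and $u\in R$, then $E-J$ meets $R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (1), let $J=E-I$.  By Hall's theorem, we must show that $|J\cap
  Z_S|\geq|S|$ for all $S\subseteq V-u$.  Lemma~\ref{lem:level} gives
  this if $S$ lies on one side.  Otherwise $E-Z_S=V-(S\cup N^-(S))$,
  and it suffices to show that $|J-Z_S|\leq r-|S|$.  If $S$ is not
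  initial, this holds since $|V|=r+1$.  If $S$ is initial, then
  $E-Z_S=V-S$ contains $R$ and hence an element of $I$, so it holds
  again.

  For (2), let $S$ lie on one side.  If $u\notin S$, then $|J\cap
  Z_S|\geq|S|$ since $J$ is a transversal.  If $u\in S$, then $J\cap
  Z_S$ contains $u$ and at least $|S|-1$ elements of $Z_{S-u}$, and
  $u\notin Z_{S-u}$.  Now apply Lemma~\ref{lem:level}.

  For (3), the set $V-R$ is initial and avoids $u$, so $Z_{V-R}\subseteq
  Q$ and $|J\cap Q|\geq r+1-|R|$.  Thus $|J\cap R|<|R|$.
\end{proof}

Let $\overline T_u$ be the corresponding matroid for $\overline\Delta$.
By duality, each basis of $M$ is a basis of $\overline T_u$; each basis
of $\overline T_u$ that contains $u$ is admissible; and if $u\in P$,
then no basis of $\overline T_u$ contains $P$.

Call a pairing \emph{admissible} if all of its hybrids are admissible.
A pairing for $I_1$ and $I_2$ is also one for $E-I_1$ and $E-I_2$, with
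complementary hybrids.

\begin{prop}\label{prop:hidden}
  Let $I_1$ and $I_2$ be bases of $M$.
  \begin{enumerate}
  \item If a vertex $u$ is in neither basis, then there is an
    admissible pairing.  If $u\in R$, then there is one whose hybrids
    all meet $R$.
  \item If a vertex $w$ is in both bases, then there is an admissible
    pairing.  If $w\in P$, then there is one with no hybrid containing
    $P$.
  \item If $\Delta$ has an obstruction, $u\in R$ is in neither basis,
    and $w\in P$ is in both, then there is a pairing whose hybrids are
    all bases.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $J_i=E-I_i$.  In (1), the sets $J_1$ and $J_2$ are bases of the
  strongly base-orderable matroid $T_u$, and every hybrid of these sets
  contains $u$.  So (1) follows from Lemma~\ref{lem:pres}, and (2) is
  its dual.

  For (3), let $E_0=A_0\cup B_0\cup P$.  This set has $r-1+|P|$
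  elements and contains $Z_v$ for each $v\in P$.  Call $J\subseteq
  E_0-w$ \emph{good} if it meets $P$ and is a transversal of $(Z_v:v\in
  P)$.  We claim that a subset $J$ of $E_0-w$ with $|J|=|P|$ is good if
  and only if $I=E_0-J$ is independent in $\overline T_w$.

  Suppose that $J$ is good.  Then $|I|=r-1$ and $P\not\subseteq I$.  If
  $Z=A_0\cup K\cup L$ has type (a), then $Z\cap E_0$ contains $Z_{L\cap
    P}$, and hence at least $|L\cap P|$ elements of $J$.  So $|I\cap
  Z|\leq t-1+|K\cap P|\leq\rho(Z)$.  Type (b) is symmetric, so $I$ is
  independent in $M$, and therefore in $\overline T_w$.  Conversely,
  suppose that $I$ is independent in $\overline T_w$.  Since $w\in I$,
  it lies in an admissible set that does not contain $P$.  So $J$ meets
  $P$, and $|J\cap Z_S|\geq|S|$ for each $S\subseteq P$ that lies on
  one side.  If $S\subseteq P$ meets both sides, then
  $E_0-Z_S\subseteq P-S$, which gives the same inequality.  By Hall's
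  theorem, $J$ is good.  This proves the claim.

  By Lemma~\ref{lem:pres}, $J_i$ is a transversal of $(Z_v:v\in V-u)$.
  We may arrange that the representatives of the sets $Z_v$ with $v\in
  P$ form a good set.  Indeed, suppose that none of them is in $P$.
  Some $z\in P$ is in $J_i$, and $z$ then represents a set $Z_v$ with
  $v\notin P$ and $z\to v$.  Let $v'\in P$ be an out-neighbor of $z$.
  The representative of $Z_{v'}$ lies in $A_0\cup B_0$, and $v$ and
  $v'$ are on the same side, so we can interchange the representatives
  of $Z_v$ and $Z_{v'}$.

  In particular, good sets exist.  By the claim, they are the bases of
  the dual of the truncation of $(\overline T_w|E_0)/w$ to rank $r-2$.
  Extend this gammoid to $E$ by loops, and let $H$ be its union with
  the transversal matroid of $(Z_v:v\in V-P-u)$.  Then $H$ is a gammoid
  of rank at most $r$, and $J_1$ and $J_2$ are bases of $H$.  Take a
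  pairing whose hybrids are all bases of $H$.  Each hybrid is a basis
  of $T_u$ that meets $P$ and contains $u$.  By Lemma~\ref{lem:pres},
  its complement satisfies (\ref{eq:basis}).
\end{proof}

\section{Pairings of Intersecting Bases}\label{sec:pair}

This section is devoted to the following result.

\begin{thm}\label{thm:adm}
  Any two bases of $M$ with a common element have an admissible
  pairing.
\end{thm}

Given $r$-element sets $I_1$ and $I_2$, call the elements of $I_1-I_2$
\emph{red} and those of $I_2-I_1$ \emph{blue}.  A pair is
\emph{crossing} if it meets both $E_X$ and $E_Y$.  The level of a
hybrid depends only on the number of crossing pairs from which it takes
the element in $E_Y$.

We first treat a construction that does not require $I_1$ and $I_2$ to
be bases.  Suppose that
\begin{equation}\label{eq:kl}
  \lambda(I_1)=k\quad\text{and}\quad\lambda(I_2)=1-l,\qquad
  \text{where }k,l\geq1,
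\end{equation}
and set $m=k+l-1$.  In $E_Y$, the red elements outnumber the blue ones
by $m$; in $E_X$, the blue elements outnumber the red ones by $m$.  A
\emph{support} is a pair $(F,G)$, where $F$ is a set of $k$ disjoint
forward arcs, $G$ is a set of $l$ disjoint backward arcs, and each of
these arcs joins a blue vertex of $X$ and a red vertex of $Y$.  Its
\emph{components}, that is, those of $F\cup G$, are directed paths and
directed cycles.  A path is \emph{long} if it has at least three arcs.

\begin{lemma}\label{lem:support}
  Assume (\ref{eq:kl}), and let $(F,G)$ be a support.  There is an
  admissible pairing for $I_1$ and $I_2$ in each of these cases:
  \begin{enumerate}
  \item some component is a long path;
  \item two components are two-arc paths, one with its ends in $X$ and
    the other with its ends in $Y$;
  \item some component is a two-arc path with its ends in $X$, and $X$
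    has a red vertex; or some component is a two-arc path with its ends
    in $Y$, and $Y$ has a blue vertex.
  \end{enumerate}
  In case (1), if $v\in Y$ is on the long path but on neither of its
  end arcs, and $b\in B_0$ is blue, then the pairing can be chosen to
  contain $\{v,b\}$.
\end{lemma}

\begin{proof}
  A \emph{block} is a set of vertices of $F\cup G$, with at most one on
  each side, that meets at most one arc of $F$ and at most one arc of
  $G$.  Suppose that the vertices of $F\cup G$ are partitioned into at
  most $m$ blocks.  Add empty blocks so that there are exactly $m$.
  Using unused elements, complete each block to a crossing pair whose
  red element is in $E_Y$.  The colored elements that remain can be
  paired within $E_X$ and within $E_Y$.

  Consider a hybrid $I$ that takes the blue element from exactly $j$
  crossing pairs, so $\lambda(I)=k-j$.  An arc of $F$ that meets none
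  of these $j$ pairs enters $I$, so at least $k-j$ arcs of $F$ enter
  $I$.  An arc of $G$ that meets none of the other $m-j$ crossing pairs
  enters $I$, so at least $l-(m-j)=1-\lambda(I)$ arcs of $G$ do.  Thus
  the pairing is admissible.

  A component with $j$ arcs can be split into $j$ blocks: use
  singletons for a cycle, and the first arc and singletons for a path.
  This gives $m+1$ blocks in all, so we need to save one.  In case (1),
  use both end arcs of the long path as blocks.  The vertex $v$ is then
  a singleton block, which we may complete by $b$.  In case (2), for
  the components $x\to y\to x'$ and $y'\to x''\to y''$, use the three
  blocks $\{x,y\}$, $\{y',x''\}$, and $\{x',y''\}$.

  In case (3), by symmetry we may assume that $x\to y\to x'$ is a
  component and that $z\in X$ is red.  If $z\to y$, make $\{x,z\}$ a
  pair, and use the single block $\{y,x'\}$ for the rest of this
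  component.  There are still enough elements to complete the blocks,
  since $E_X$ has at least $m+1$ blue elements.  Each hybrid omits $x$
  or $z$, so one of $x\to y$ and $z\to y$ enters it whenever it
  contains $y$.  Hence the count above remains valid.  If $y\to z$, use
  the pair $\{x',z\}$ and the block $\{x,y\}$ instead.  Each hybrid
  contains $x'$ or $z$, and the count is again valid.
\end{proof}

The first step in the second case below adapts the argument for merging
a path and a cycle in a bipartite tournament that is familiar from work
of Gutin~\cite{gutin} and H\"aggkvist and Manoussakis~\cite{hm}.

\begin{proof}[Proof of Theorem \ref{thm:adm}]
  Let the bases be $I_1$ and $I_2$.  By Proposition~\ref{prop:hidden},
  we may assume that every vertex is red or blue.  Since $|E|=2r$ and
  the bases intersect, some element of $A_0\cup B_0$ is in both bases
  and some element of $A_0\cup B_0$ is in neither.

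  \smallskip\noindent\emph{Case 1: both levels are positive, or neither
    is.}  By symmetry, assume that $\lambda(I_1)=k\geq1$ and
  $\lambda(I_2)=l\geq1$.  Take $k$ disjoint forward arcs that enter
  $I_1$ and $l$ disjoint forward arcs that enter $I_2$.  The colors of
  their ends show that all $k+l$ arcs are disjoint.  Use them as the
  crossing pairs, and pair the other colored elements within $E_X$ and
  within $E_Y$.  A hybrid that contains exactly $j$ of the heads has
  level $j$ and is entered by $j$ of these arcs, so it is admissible if
  $j\geq1$.

  Let $x_1\to y_1$ be one of the first $k$ arcs and $x_2\to y_2$ one of
  the last $l$.  If $y_1\to x_2$ or $y_2\to x_1$, then that backward arc
  enters each hybrid with $j=0$, and we are done.  Otherwise
  $\{x_1,x_2\}\to\{y_1,y_2\}$.  Replace these two crossing pairs by
  $\{x_1,x_2\}$ and $\{y_1,y_2\}$.  A hybrid that contains exactly $j$
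  heads of the remaining crossing pairs now has level $j+1$.  It is
  entered by those $j$ arcs and by an arc from $\{x_1,x_2\}$ to
  $\{y_1,y_2\}$, so it is admissible.

  \smallskip\noindent\emph{Case 2: exactly one level is positive.}  We
  may assume (\ref{eq:kl}).  Supports exist by Lemma~\ref{lem:level}.
  Suppose that there is no admissible pairing, so no support satisfies
  a hypothesis of Lemma~\ref{lem:support}.  Let $Y_1=Y\cap I_1$ and
  $X_2=X\cap I_2$.  Since $|I_1\cap E_Y|=|A_0|+k$ and $|I_2\cap
  E_X|=|B_0|+l$, we have
  \begin{equation}\label{eq:count}
    |Y_1|=k+|A_0-I_1|\qquad\text{and}\qquad|X_2|=l+|B_0-I_2|.
  \end{equation}

  \smallskip\noindent\emph{Step 1.  No support contains three
    consecutive arcs.}  We need to exclude a component $C$ that is a
  cycle; note that $C$ has at least four arcs.  Regard the vertices of
  $X_2\cup Y_1$ that are on no arc of the support as paths of length
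  zero.  If all components were cycles, then $|Y_1|=k$ and $|X_2|=l$,
  so (\ref{eq:count}) would give $A_0\cup B_0\subseteq I_1\cup I_2$,
  which is false.  So some component is a path $p_0\to\cdots\to p_j$,
  with $0\leq j\leq2$.

  If $c\to p_0$ for some $c$ on $C$, then replacing the arc of $C$ that
  leaves $c$ by $c\to p_0$ gives a support with a long path.  A similar
  replacement applies if $p_j\to c$.  So $j\geq1$, all arcs between
  $p_0$ and $C$ leave $p_0$, and all arcs between $p_j$ and $C$ go into
  $p_j$.  It follows that there is an index $i$ and an arc $c\to c'$ of
  $C$ with $p_i\to c'$ and $c\to p_{i+1}$.  To see this, take $z$ on
  $C$ on the side of $p_0$.  If $z\to p_1$, let $i=0$ and $c=z$;
  otherwise $j=2$, and we let $i=1$ and $c'=z$.  Replacing $p_i\to
  p_{i+1}$ and $c\to c'$ by $p_i\to c'$ and $c\to p_{i+1}$ gives a
  support with a long path, a contradiction.

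  \smallskip\noindent\emph{Step 2.  We may assume that some support
    $(F,G)$ has a component $x_1\to y_1\to x_1'$ with $y_1\in Y$, that
    $k\geq l$, and that all of $X$ is blue.}  If every component of a
  support is a single arc, take $x\to y$ in $F$ and $y'\to x'$ in $G$,
  and use the arc between $y$ and $x'$ in place of the one that has the
  same direction.  This creates a two-arc path.  By interchanging
  $(A,X,I_1)$ and $(B,Y,I_2)$ if necessary, we may assume that its ends
  are in $X$.  Passing to $\overline\Delta$ and the bases $E-I_2$ and
  $E-I_1$ keeps the colors, reverses all supports, and interchanges $k$
  and $l$.  So we may also assume that $k\geq l$.  By
  Lemma~\ref{lem:support}(3), $X$ has no red vertex.

  \smallskip\noindent\emph{Step 3.  There is a set $W\subseteq Y_1$ and
    a partition $X=X^+\cup X^-$ with}
  \begin{equation}\label{eq:shape}
    X^+\to Y_1,\quad W\to X^-,\quad|W|\geq\max\{k,2\},\quad
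    |X^+|\geq k,\quad|X^-|\geq l.
  \end{equation}

  First let $k=1$, so $l=1$.  We have $|I_2\cap E_X|=s$ and $|I_1\cap
  E_X|=s-1$, and $X$ is blue, so $B_0$ is red.  Hence $A_0$ has an
  element in neither basis and an element in both.  By
  (\ref{eq:count}), $2\leq|Y_1|\leq t-1$, so $Y$ has a blue vertex.  By
  Lemma~\ref{lem:support}(3), there is no path $y\to x\to y'$ with
  $y,y'\in Y_1$.  Take $W=Y_1$, and let $X^+$ consist of the vertices
  $x$ with $x\to W$.  Then (\ref{eq:shape}) holds, since $x_1\in X^+$
  and $x_1'\in X^-$.

  Now let $k\geq2$.  Let $U^+$ and $W$ be the sets of tails and heads
  of $F$, and let $U^-$ be the set of heads of $G$.  By Step 1 and
  Lemma~\ref{lem:support}(2), $U^+\cap U^-=\emptyset$.  We show that
  $U^+\to W\to U^-$.

  Suppose that $x\to y\to x'$, with $y\in Y$, is a component of a
  support $(F,G')$ in which $G'$ also has $U^-$ as its set of heads.
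  If $y\to z$ with $z\in U^+$, then we can replace $y\to x'$ by $y\to
  z$.  If $z\to y$ with $z\in U^-$, then we can replace $x\to y$ by
  $z\to y$.  Either change creates three consecutive arcs, so $U^+\to
  y\to U^-$.  Every $y\in W$ arises in this way.  This is clear if $y$
  is a tail of $G$.  If it is not, then $y\to x_1'$, for otherwise
  replacing the arc of $F$ into $y$ by $x_1'\to y$ would create three
  consecutive arcs.  We then get $G'$ by replacing $y_1\to x_1'$ by
  $y\to x_1'$.

  Next, suppose that $y\to x\to y'$ with $y,y'\in W$, so $x\notin
  U^+\cup U^-$.  Extend $x\to y'$ by $k-1$ disjoint arcs from $U^+$ onto
  $W-y'$, and extend $y\to x$ by $l-1$ disjoint arcs from $W-y$ to
  $U^-$.  This support has three consecutive arcs, contrary to Step 1.
  Hence $X$ is partitioned into $X^+\supseteq U^+$ and $X^-\supseteq
  U^-$ with $X^+\to W\to X^-$.

  Finally, suppose that $v\to x'$ with $v\in Y_1$ and $x'\in X^+$, so
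  $v\notin W$.  Take an in-neighbor $x$ of $v$ and any $y\in W$.  Extend
  $x\to v$ and $x'\to y$ by $k-2$ disjoint arcs from $X^+-\{x,x'\}$ to
  $W-y$, and extend $v\to x'$ by $l-1$ disjoint arcs from $W$ to $X^-$.
  This support also contradicts Step 1, so $X^+\to Y_1$.

  \smallskip\noindent\emph{Step 4.  There is an admissible pairing.}
  Since $P\not\subseteq I_2$, some vertex of $P$ is red, and so in
  $Y_1$.  It has an out-neighbor in $P$, which is in $X^-$ by
  (\ref{eq:shape}).  By Lemma~\ref{lem:PR}, there is a directed path
  from $X^-$ to $X^+$.  Hence there are arcs $x^-\to v\to x^+$ with
  $x^-\in X^-$ and $x^+\in X^+$, and $v$ is blue by (\ref{eq:shape}).
  The set $E_X$ has at least $s\geq k+l>m$ blue elements, so it has a
  red element $b$, necessarily in $B_0$.

  Let $I_1'=I_1-b+v$ and $I_2'=I_2-v+b$.  These sets have levels $k+1$
  and $1-(l+1)$, and for them $v$ is red and $b$ is blue.  Take
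  distinct $y,y'\in W$.  Let $F'$ consist of $x^-\to v$, $x^+\to y'$,
  and $k-1$ disjoint arcs from $X^+-x^+$ to $W-y'$.  Let $G'$ consist of
  $y\to x^-$, $v\to x^+$, and $l-1$ disjoint arcs from $W-y$ to
  $X^--x^-$.  Then $(F',G')$ is a support for $I_1'$ and $I_2'$, and it
  contains
  \[
    y\to x^-\to v\to x^+\to y'.
  \]
  No arc of $G'$ goes into $X^+-x^+$, so this component is a path, and
  $v$ is on neither end arc.  By Lemma~\ref{lem:support}, $I_1'$ and
  $I_2'$ have an admissible pairing that contains $\{v,b\}$.  It is also
  a pairing for $I_1$ and $I_2$, with the same hybrids.  This
  contradiction completes the proof.
\end{proof}

\section{Excluded Minors}\label{sec:excl}

When $\Delta$ has an obstruction, an admissible hybrid may contain $P$
or miss $R$.  For single exchanges, both failures can be avoided.

\begin{prop}\label{prop:bo}
  For every critical graph $\Delta$, any two bases $I_1$ and $I_2$ of
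  $M(\Delta)$ with a common element have a pairing into exchangeable
  pairs.
\end{prop}

\begin{proof}
  We induct on $|I_1-I_2|$, for all critical graphs at once; the case
  $I_1=I_2$ is trivial.  By Theorem~\ref{thm:adm}, we may assume that
  $\Delta$ has an obstruction.  Say that $P$ is \emph{binding} if, for
  some $i$, the set $P-I_i$ consists of one element, which is in
  $I_{3-i}$.  Say that $R$ is \emph{binding} if, for some $i$, the set
  $R\cap I_i$ consists of one element, which is not in $I_{3-i}$.  A
  hybrid that differs from $I_1$ or $I_2$ in just one pair can contain
  $P$ only if $P$ is binding, and can miss $R$ only if $R$ is binding.

  Suppose first that $P$ is binding and $P\cap I_1\cap I_2=\emptyset$.
  We may assume that $P-I_1=\{v\}=P\cap I_2$.  Call $Z$ \emph{tight} if
  it is $E$, $P$, $Q$, or a reduced set, and $|I_2\cap Z|=\rho(Z)$.  We
  claim that some $e\in P-v$ lies, along with $v$, in every tight set.

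  Let $Z=A_0\cup K\cup L$ be a reduced set of type (a) that does not
  contain $P$.  Then $L\subseteq P$, since any $y\in Y-P$ has
  $N^-(y)\supseteq P\cap X=N^-(P\cap Y)$.  So $I_2\cap Z\subseteq
  A_0\cup\{v\}$.  If $Z$ is tight, it follows that $|K|=1$, that $v\in
  Z$, and that $A_0\subseteq I_2$.  Then $K$ is $\{v\}$ or $N^-(v)$,
  according to the side of $v$, so $Z$ is unique.  The same holds for
  type (b), with $B_0\subseteq I_2$.  The two types cannot both occur,
  since $A_0\cup B_0\cup\{v\}$ has $r$ elements and misses $R$.  Thus
  at most one tight set fails to contain $P$, and such a set contains
  $v$ and another vertex of $P$.  The claim follows.

  By the claim, $I_2'=I_2-v+e$ is a basis, and $|I_2'\cap Z|=\rho(Z)$
  for every tight set $Z$.  Since $|P\cap X|\leq s-2$ and $|P\cap
  Y|\leq t-2$, proper subsets of $P$ obey all bounds.  So $P$ is a
  circuit, and $I_1-e+v$ is a basis too.  By induction, $I_1$ and $I_2'$
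  have a pairing into exchangeable pairs.  Let $\{e',f\}$ be one of
  them, with $e'\in I_1$.  If $I_2-f+e'$ were dependent, then some
  tight set would contain $e'$ and not $f$, so $I_2'-f+e'$ would be
  dependent as well.  Hence adjoining $\{e,v\}$ gives the required
  pairing.

  The dual argument applies if $R$ is binding and $R\subseteq I_1\cup
  I_2$.  So we may assume that if $P$ is binding, then it has a vertex
  in both bases, and that if $R$ is binding, then it has a vertex in
  neither.  If neither set is binding, apply Theorem~\ref{thm:adm}.  If
  only $R$, only $P$, or both are binding, apply part (1), (2), or (3),
  respectively, of Proposition~\ref{prop:hidden}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Corollary~\ref{cor:basic}, the first assertion holds and $M$ is
  not base-orderable.  Write a proper minor of $M$ as $M/C\del D$, with
  $C$ independent and $D$ coindependent.  Any two of its bases have the
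  form $I_1-C$ and $I_2-C$, where $I_1$ and $I_2$ are bases of $M$ that
  contain $C$ and avoid $D$.  Since $|E|=2r$ and $C\cup D\ne\emptyset$,
  these bases intersect.  So Proposition~\ref{prop:bo} gives (1).  If
  $\Delta$ has no obstruction, then admissible sets are bases, so
  Theorem~\ref{thm:adm} gives one implication in (2).

  For the other, let $\Delta$ have an obstruction.  Choose $w\in R\cap
  Y$ and sets $C_A\subseteq A_0$ and $C_B\subseteq B_0$ with
  $|C_A|=t-1-|P\cap Y|$ and $|C_B|=s-1-|P\cap X|$.  Let
  \[
    I_1=A_0\cup(P\cap X)\cup C_B\cup\{w\},\qquad
    I_2=B_0\cup(P\cap Y)\cup C_A\cup\{w\}.
  \]
  Both sets have size $r$ and level $1$, and an arc from $R\cap X$ to
  $w$ enters both, so they satisfy (\ref{eq:basis}).  No $x\in P\cap X$
  is exchangeable with any $y\in P\cap Y$: if $y\to x$, then
  $Z_y\subseteq I_1-x+y$, and if $x\to y$, then $Z_x\subseteq I_2-y+x$.
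  So a pairing into exchangeable pairs has no pair inside $P$, and
  therefore has a hybrid that contains $P$.  Thus $M/w$ is not strongly
  base-orderable.

  For (3), we show that $\rk_{M'}(Z)\leq\rho(Z)$ for each bounding set
  $Z$.  In $M'$, the fundamental circuit of $y\in Y$ with respect to
  $A$ lies in $Z_y$, and that of $x\in X$ with respect to $B$ lies in
  $Z_x$.  This settles types (a) and (b), and type (c) is trivial.
  Suppose that $\Delta$ has an obstruction and that $Q$ spans $M'$.  Let
  $K=X-R$ and $L=Y-R$.  Since $K\cup L$ is initial,
  $L\subseteq\cl_{M'}(A_0\cup K)$ and $K\subseteq\cl_{M'}(B_0\cup L)$.
  So $M'$ has bases
  \[
    I_1=A_0\cup K\cup D_B\qquad\text{and}\qquad I_2=B_0\cup L\cup D_A,
  \]
  with $D_A\subseteq A_0$, $D_B\subseteq B_0$, and $|D_B|=s-|K|>0$.  As
  above, no element of $K$ is exchangeable with an element of $L$.  The
  other elements of $I_2-I_1$ are the $|K|-1$ elements of $B_0-D_B$, so
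  there is no pairing into exchangeable pairs.  Hence the proper minor
  $M'/D_B$ is not base-orderable, a contradiction.  Thus $Q$ does not
  span $M'$.  The dual of $M'$ is also an excluded minor, and its
  exchange digraph contains $\overline\Delta$.  So $E-P$ does not span
  the dual; that is, $P$ is dependent in $M'$.
\end{proof}

The minors used for part (2) are close relatives of Ingleton's example
of a base-orderable matroid that is not strongly base-orderable, and of
its generalizations in~\cite{bsav}.

\section{Observations and Applications}\label{sec:app}

Up to isomorphism, the number of matroids on $2r$ elements with six
cyclic flats is bounded by a polynomial in $r$.
Theorem~\ref{thm:main} supplies many more excluded minors.

\begin{cor}
  At least $2^{r^2/4-O(r\log r)}$ nonisomorphic matroids of rank $r$ are
  excluded minors both for base-orderability and for strong
  base-orderability.
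\end{cor}

\begin{proof}
  Take $s+t=r+1$ with $|s-t|\leq1$.  Fix a directed $4$-cycle, and give
  each other vertex one in-neighbor and one out-neighbor on that cycle.
  Each of the $2^{(s-2)(t-2)}$ ways to orient the remaining edges gives
  a critical graph with no obstruction.  Their matroids are distinct,
  since their exchange digraphs are, and at most $(2r)!$ of them lie in
  any isomorphism class.
\end{proof}

The matroids for which Bonin and Savitsky proved the conjecture are
also excluded minors for gammoids.  Part of this persists: if $\Delta$
has no obstruction and $u\in V$, then Lemma~\ref{lem:pres} gives
$(M\del u)^*=T_u/u$, so $M\del u$ and, dually, $M/u$ are gammoids.  The
other single-element minors need not be, as we now show with inequality
(\ref{eq:mi}).  So Theorem~\ref{thm:main} cannot be proved with
gammoids alone.

\begin{prop}
  Let $X=\{x_1,x_2,x_3\}$, $Y=\{y_1,y_2,y_3\}$, $A_0=\{a,a'\}$, and
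  $B_0=\{b,b'\}$.  Let $\Delta$ have the arcs $y_i\to x_i$, and
  $x_j\to y_i$ for $j\ne i$.  Then $\Delta$ has no obstruction, but
  $M(\Delta)/a'$ is not a gammoid.
\end{prop}

\begin{proof}
  The cycle $y_1x_1y_2x_2y_3x_3$ shows that there is no obstruction.
  By Lemma~\ref{lem:level} and Corollary~\ref{cor:basic}, whenever
  $\{i,j,k\}=\{1,2,3\}$, the sets $\{a,x_j,x_k,y_i\}$ and
  $\{b,b',x_j,y_j\}$ are circuits of $M/a'$, and the sets
  $\{a,x_1,x_2,x_3\}$, $\{a,b,b',x_j\}$, and $\{b,b',y_i,y_j\}$ are
  bases.  Suppose that $M/a'$ is a restriction of a cotransversal
  matroid, in which we take all closures and ranks below.  That matroid
  has no \emph{quadrilateral}, by which we mean four coplanar lines of
  which each two, but no three, meet in a point.  Indeed, such lines
  are cyclic, and (\ref{eq:mi}) would give $3\leq8-6$.

  Consider the six cyclic planes $H_i=\cl\{a,x_j,x_k,y_i\}$ and
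  $G_j=\cl\{b,b',x_j,y_j\}$.  Any two planes $G_j$ meet in the line
  $\ell=\cl\{b,b'\}$, and $H_i\cap H_j$ is the line
  $m_k=\cl\{a,x_k\}$.  The three planes $H_i$ meet in $\cl\{a\}$.  Also,
  $\rk(m_k\cap\ell)=0$, $a\notin G_j$, and $\ell\not\subseteq H_i$.  The
  flat $H_i\cap G_j$ contains $x_j$ or $y_j$, and neither of these is on
  $\ell$, or on $m_k$ for $k\ne j$.  Thus each of
  \[
    h_{ij}=\rk(H_i\cap G_j)-1,\qquad p_i=\rk(H_i\cap\ell),\qquad
    q_{kj}=\rk(m_k\cap G_j)\quad(k\ne j)
  \]
  is $0$ or $1$.  Moreover, if $p_i=1$, then $h_{ij}=1$ for all $j$; if
  $q_{kj}=1$, then $h_{ij}=1$ for both $i\ne k$.  Let $p=p_1+p_2+p_3$
  and $\delta_j=\sum_ih_{ij}-\sum_{k\ne j}q_{kj}$.

  Apply (\ref{eq:mi}) to the six planes.  The terms that involve only
  planes $H_i$ add to $4$, and those that involve only planes $G_j$ add
  to $5$.  With $g(Z)=\sum_j\rk(Z\cap G_j)-2\rk(Z\cap\ell)$, the other
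  terms add to $-\sum_ig(H_i)+\sum_kg(m_k)-g(\cl\{a\})$.  Here
  $g(H_i)=3+\sum_jh_{ij}-2p_i$, $g(m_k)=1+\sum_{j\ne k}q_{kj}$, and
  $g(\cl\{a\})=0$.  The left side of (\ref{eq:mi}) is $4$, so we get
  \begin{equation}\label{eq:delta}
    \delta_1+\delta_2+\delta_3<2p.
  \end{equation}

  The implications above give $\delta_j\geq0$, and $\delta_j\geq1$ if
  $p\geq1$.  So $p\geq2$.  If $p=3$, then some $\delta_j$ is $1$, so
  $q_{kj}=1$ for both $k\ne j$.  Then $\ell$ and the three lines
  $H_i\cap G_j$ form a quadrilateral.  So $p=2$, say $p_1=p_2=1$, and
  (\ref{eq:delta}) forces every $\delta_j$ to be $1$.  From
  $\delta_3=1$ we get $q_{13}=q_{23}=1$, and from $\delta_2=1$ we get
  $q_{32}=1$.  Now $m_2$, $m_3$, $H_1\cap G_2$, and $H_1\cap G_3$ form a
  quadrilateral.  This contradiction and Lemma~\ref{lem:gam} complete
  the proof.
\end{proof}

\end{document}
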